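\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{{\rm cf}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\refl}{{\rm refl}}
\newcommand{\good}{{\rm good}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\cg}{{\rm cg}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cR}{{\mathscr R}}

\begin{document}

\title{A short proof of Shelah's reflection theorem for $\check I_\theta[\lambda]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

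\begin{abstract}
Let $\aleph_0<\theta$ and $\theta^{++}<\sigma<\lambda$, with $\theta,\sigma,\lambda$ regular. Shelah showed that a single member of the approachability ideal $\check I_\theta[\lambda]$ reflects in all ordinals below $\lambda$ of cofinality $\sigma$. We prove this theorem, with both of its refinements, by writing down a witnessing system and checking it with one recursion on ordinals. The proof uses only basic facts about clubs. Shelah's theorem on non-reflection of the bad set follows from the same argument.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction

\S(0A) \quad Background

\S(0B) \quad Results

\S(0C) \quad Definitions
\medskip

\noindent \S1 \quad On an explicit system

\S(1A) \quad A large member of $\check I_\theta[\lambda]$ \quad [proof of Theorem \ref{main}]

\S(1B) \quad Non-reflection of its complement \quad [proof of Theorem \ref{bad}]

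\section{Introduction}

\subsection*{(0A) Background}

The ideal $\check I_\theta[\lambda]$ goes back to Shelah \cite{Sh108}. By \cite[\S1]{Sh420} it has a stationary member whenever $\theta,\lambda$ are regular and $\theta^+<\lambda$. The main theorem of \cite{Sh1008}, Theorem 0.1 there, gives a member which is stationary below \emph{every} ordinal of a given cofinality $\sigma>\theta^{++}$. That paper applies it to the bad set and to a black box. We reprove the theorem and the first application; the black box is not treated here.

The proof in \cite{Sh1008}, the only earlier one we know, reads a system off a $\lambda$-chain of elementary submodels. It then builds a second chain below the given ordinal and analyses the intersections of models from the two chains. Ordinals outside the club determined by the first chain need a separate argument. The proof also quotes the existence of a \emph{coherent} club guessing system on a smaller cardinal $\partial$, a result which already yields a stationary member of $\check I_\theta[\partial]$.

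Here the system is given by a formula (Definition \ref{system}), and a single short claim (Claim \ref{key}) yields all three parts of the theorem. The two chains, the case distinction and the coherent guessing system are not needed. We use only the basic form of club guessing, and include its proof. Models occur in one paragraph, because the statement of part (3) mentions an ideal defined through them.

The ideas we borrow are the following. Building a continuous sequence, comparing it with one fixed in advance, and guessing the club on which they agree is Shelah's device from \cite[Lemma 1.5]{Sh420}; see also \cite[Theorem 7]{Ko}. It drives \cite{Sh1008} as well. Kojman, Milovich and Spadaro \cite[\S3]{KMS} use it, with models and ordinary club guessing, at points of cofinality $\omega_4$ of a scale. Our recursion, which at each step bounds those of a few objects that can be bounded, is modelled on Shelah's pcf arguments as presented in \cite[Lemma 2.19]{AM}; for a recent instance see \cite[\S2(B)]{Go}. Our contribution is the observation that this recursion can be applied to the stage at which a set enters the explicit family $\cQ_\alpha$ below, and that this gives the whole theorem.

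\subsection*{(0B) Results}

The notions used in the statements are defined in \S(0C).

\begin{theorem}[Shelah {\cite[Theorem 0.1]{Sh1008}}]\label{main}
Let $\theta,\partial,\sigma,\lambda$ be regular, with $\aleph_0<\theta$ and $\theta^+<\partial<\sigma<\lambda$. Let $\mathbf P$ be any set of fewer than $\lambda$ many $(\partial,\le\theta,<\sigma)$-systems. There is a $(\lambda,\lambda,<\lambda)$-system $\bar\cP$ such that the set $S=\good''_\theta(\bar\cP)\in\check I_\theta[\lambda]$ satisfies the following for every $\delta\in S^\lambda_\sigma$.

\noindent 1) $S$ reflects in $\delta$.

\noindent 2) The set $\{\gamma\in S^\delta_\partial: S\text{ reflects in }\gamma\}$ is stationary in $\delta$.

\noindent 3) Given $\bar\cP^*\in\mathbf P$ and a normal sequence $\langle\delta_i:i<\sigma\rangle$ with limit $\delta$, there is $S_1\in\check I^{\ac}_\partial\langle\sigma,\sigma\rangle$ such that:
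\begin{enumerate}
\item[$(*)$] each $j\in S^\sigma_\partial\setminus S_1$ is the limit of a normal sequence $\langle i_\varepsilon:\varepsilon<\partial\rangle$ for which $S_2=\{\varepsilon\in S^\partial_\theta:\delta_{i_\varepsilon}\notin S\}$ belongs to $I^{\cg}_\theta(\bar\cP^*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the statement of part (3) in \cite{Sh1008}, the system $\bar\cP$ is not quantified. In the proof (Claim 1.1 there) it is built from a model of size $<\lambda$ containing $\bar\cP^*$, and $\mathbf P$ expresses this dependence. As in clause (d) of that claim, we let $\bar\cP^*$ contain sets of size $\theta$. If all its sets are smaller, then $S^\partial_\theta\in I^{\cg}_\theta(\bar\cP^*)$, so $(*)$ holds whether or not $\bar\cP^*\in\mathbf P$.
\end{remark}

\begin{theorem}[Shelah {\cite[Theorem 0.2]{Sh1008}}]\label{bad}
Let $\theta,\lambda$ be regular and uncountable, with $2^{\theta^{+n}}<\lambda$ for all $n<\omega$. There is $S\in\check I_\theta[\lambda]$ such that the following hold, where $B_0=S^\lambda_\theta\setminus S$ and $B_n=\refl(B_0)\cap S^\lambda_{\theta^{+n}}$ for $n\ge1$.

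\noindent 1) Suppose $S^\lambda_\theta\notin\check I_\theta[\lambda]$, as happens when the bad set exists and is stationary. Then for some $n$, some stationary subset of $S^\lambda_{\theta^{+n}}$ has no reflection point of cofinality $<\theta^{+\omega}$.

\noindent 2) For $n\ge2$, the set $B_n$ is a union of at most $2^{\theta^{+n}}$ sets with no reflection point of cofinality $\mu^+$, for any regular $\mu>\theta^{+n}$. This covers all cofinalities in $[\theta^{+n+2},\theta^{+\omega})$.

\noindent 3) If $n\ge2$ and $B_n$ is stationary, there is a stationary $T\subseteq B_n$ such that one of $T$ and $\refl(T)\cap S^\lambda_{\theta^{+n+1}}$ is a stationary set with no reflection point of cofinality $<\theta^{+\omega}$.
\end{theorem}

\subsection*{(0C) Definitions}

The terminology agrees with \cite[\S(0C)]{Sh1008}.

\begin{notation}
\emph{Normal} means strictly increasing and continuous. We write $g[a]$ for the image of $a$ under $g$, $\acc(E)$ for the set of limit points of $E$, and $S^\delta_\theta$ for $\{\beta<\delta:\cf(\beta)=\theta\}$. A set $T\subseteq\lambda$ \emph{reflects} in $\delta<\lambda$ if $\cf(\delta)>\aleph_0$ and $T\cap\delta$ is stationary in $\delta$. The set of these $\delta$ is $\refl(T)$.
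\end{notation}

\begin{definition}\label{defs}
1) A \emph{$(\lambda,\kappa,<\mu)$-system} is a sequence $\bar\cP=\langle\cP_\alpha:\alpha<\lambda\rangle$ such that $\cP_\alpha\subseteq[\alpha]^{<\kappa}$, $|\cP_\alpha|<\mu$, and $a\cap\beta\in\cP_\beta$ whenever $\beta\in a\in\cP_\alpha$. For $\kappa=\theta^+$ we write $\le\theta$ in place of $\kappa$.

\noindent 2) $\good''_\theta(\bar\cP)$ consists of those $\beta\in S^\lambda_\theta$ having an unbounded subset $u$ of order type $\theta$ with $u\cap\alpha\in\cP_\alpha$ for all $\alpha\in u$. (Requiring also $u\in\cP_\beta$ would not affect the theorems: adding one such $u$ to $\cP_\beta$ for each good $\beta$ again gives a $(\lambda,\lambda,<\lambda)$-system, if $\bar\cP$ was one.)

\noindent 3) A set $S\subseteq S^\lambda_\theta$ is in $\check I_\theta[\lambda]$ if $S\cap E\subseteq\good''_\theta(\bar\cP)$ for some club $E\subseteq\lambda$ and some $(\lambda,\lambda,<\lambda)$-system $\bar\cP$. If this ideal has a largest member modulo clubs, its complement in $S^\lambda_\theta$ is the \emph{bad set}.

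\noindent 4) For a system $\bar\cP^*$ of length $\partial$, a set $X\subseteq S^\partial_\theta$ is in $I^{\cg}_\theta(\bar\cP^*)$ if there is a club $e\subseteq\partial$ such that no $\zeta\in X$ and $a\in\cP^*_\zeta$ satisfy $a\subseteq e$ and $\sup(a)=\zeta$.

\noindent 5) A set $X\subseteq S^\sigma_\partial$ is in $\check I^{\ac}_\partial\langle\sigma,\sigma\rangle$ if there are $\chi>\sigma$ and $x\in\cH(\chi)$ such that $\bigcup_{\varepsilon<\partial}(N_\varepsilon\cap\sigma)\notin X$ for every increasing continuous chain $\langle N_\varepsilon:\varepsilon<\partial\rangle$ of elementary submodels of $(\cH(\chi),\in,<^*_\chi)$ with
\[
\{x,\sigma,\partial\}\in N_0,\quad |N_\varepsilon|<\sigma,\quad N_\varepsilon\cap\sigma\in\sigma,\quad \langle N_\xi:\xi\le\varepsilon\rangle\in N_{\varepsilon+1}.
\]
Here $<^*_\chi$ is a fixed well-ordering of $\cH(\chi)$.
\end{definition}

The next fact is used only for Theorem \ref{bad}.

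\begin{fact}[Shelah {\cite[\S4]{Sh351}}, {\cite[\S1]{Sh420}}]\label{succ}
If $\partial<\mu$ are regular, then $S^{\mu^+}_\partial\in\check I_\partial[\mu^+]$. Thus there are a club $E_0\subseteq\mu^+$ and families $\cR_\alpha\subseteq[\mu^+]^{<\partial}$ of size at most $\mu$, for $\alpha<\mu^+$, such that every $j\in E_0$ of cofinality $\partial$ has an unbounded subset of order type $\partial$ whose proper initial segments all lie in $\bigcup_{\alpha<j}\cR_\alpha$.
\end{fact}

\section{On an explicit system}

\subsection*{(1A) A large member of $\check I_\theta[\lambda]$}

For regular $\theta$, a \emph{$\theta$-ladder} is a set $c$ of ordinals of order type $\theta$ with $\sup(c\cap\xi)<\xi$ for all $\xi\in c$. Every unbounded subset of an ordinal $\zeta$ of cofinality $\theta$ includes a $\theta$-ladder with supremum $\zeta$: pass to an unbounded subset of order type $\theta$ and keep the elements in successor positions.

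We begin with Shelah's basic club guessing theorem and its standard proof; see \cite[Ch.~III]{Shg} or \cite[Theorem 2.17]{AM}.

\begin{claim}\label{guess}
Let $\theta>\aleph_0$ and $\partial>\theta^+$ be regular, and let $s\subseteq S^\partial_\theta$ be stationary. There is a set $\cG$ of at most $\partial$ many $\theta$-ladders, with suprema in $s$, such that every club of $\partial$ includes one of them.
\end{claim}

\begin{proof}
For $\zeta\in s$ fix a club $d_\zeta\subseteq\zeta$ of order type $\theta$. It suffices to find a club $E\subseteq\partial$ such that every club includes $d_\zeta\cap E$ for some $\zeta\in s\cap\acc(E)$. Indeed, each such $d_\zeta\cap E$ is unbounded in $\zeta$, so it can be thinned to a ladder.

If there is no such $E$, choose decreasing clubs $\langle E_\iota:\iota\le\theta^+\rangle$, intersecting at limits, with $d_\zeta\cap E_\iota\not\subseteq E_{\iota+1}$ for all $\zeta\in s\cap\acc(E_\iota)$. For $\zeta\in s\cap\acc(E_{\theta^+})$ the sets $d_\zeta\cap E_\iota$ then decrease strictly $\theta^+$ times, although $|d_\zeta|=\theta$.
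\end{proof}

\begin{definition}\label{system}
Let $\lambda$ be regular and uncountable. For each regular $\partial<\lambda$ let $\cC_\partial$ be a given set of fewer than $\lambda$ ladders bounded in $\partial$; it is empty unless specified. For each limit ordinal $\gamma<\lambda$ fix a normal cofinal map $g_\gamma:\cf(\gamma)\to\gamma$. Put
\begin{align*}
\cQ_\alpha&=\{g_\gamma[c\cap\xi]:\gamma<\alpha\text{ is a limit},\ \xi\in c\in\cC_{\cf(\gamma)}\} &&(\alpha\le\lambda),\\
\cP_\alpha&=\{b\in\cQ_\alpha: b\cap\beta\in\cQ_\beta\text{ for all }\beta\in b\} &&(\alpha<\lambda).
\end{align*}
\end{definition}

The families $\cQ_\alpha$ increase continuously with $\alpha$. For $\alpha<\lambda$, the family $\cQ_\alpha$ consists of fewer than $\lambda$ subsets of $\alpha$. The condition defining $\cP_\alpha$ passes to initial segments, so $\bar\cP$ is a $(\lambda,\lambda,<\lambda)$-system. For the same reason, for regular $\theta<\lambda$:
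\begin{enumerate}
\item[$\boxplus$] if $u\subseteq\lambda$ has order type $\theta$ and $u\cap\alpha\in\cQ_\alpha$ for all $\alpha\in u$, then $\sup(u)\in\good''_\theta(\bar\cP)$.
\end{enumerate}

Let $\partial<\sigma$ be regular and $F:{}^{<\partial}\sigma\to\sigma$. Call a sequence $\bar\imath=\langle i_\varepsilon:\varepsilon<\partial\rangle$ in $\sigma$ \emph{$F$-fast} if it is normal and $i_{\varepsilon+1}\ge F(\bar\imath\rest(\varepsilon+1))$ for all $\varepsilon$. Such sequences exist, by recursion, and their limits lie in $S^\sigma_\partial$.

\begin{claim}\label{key}
In the setting of Definition \ref{system}, let $\theta<\partial<\sigma\le\lambda$ be regular, let $\langle\delta_i:i<\sigma\rangle$ be a normal sequence in $\lambda$, and let $\cC\subseteq\cC_\partial$ consist of fewer than $\sigma$ many $\theta$-ladders. Then there is $F:{}^{<\partial}\sigma\to\sigma$ such that for every $F$-fast $\bar\imath$, with limit $j$, some club $e\subseteq\partial$ satisfies
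\[
c\in\cC,\ c\subseteq e,\ \zeta=\sup(c)\quad\Longrightarrow\quad \delta_{i_\zeta}=g_{\delta_j}(\zeta)\in\good''_\theta(\bar\cP).
\]
\end{claim}

\begin{proof}
Let $\delta=\sup_{i<\sigma}\delta_i$. For $\nu\in{}^{<\partial}\sigma$ and $c\in\cC$ put
\[
b(\nu,c)=\{\delta_{\nu(\xi)}:\xi\in c\cap\dom(\nu)\}.
\]
Since $\cQ_\delta$ is the increasing union of the $\cQ_{\delta_i}$ and $|\cC|<\sigma$, we can choose $F(\nu)<\sigma$ so that for all $c\in\cC$,
\[
b(\nu,c)\in\cQ_\delta\quad\Longrightarrow\quad b(\nu,c)\in\cQ_{\delta_{F(\nu)}}.
\]

Let $\bar\imath$ be $F$-fast with limit $j$. Write $f(\varepsilon)=\delta_{i_\varepsilon}$ and $\gamma=\delta_j<\delta$. Both $f$ and $g_\gamma$ are normal cofinal maps from $\partial$ to $\gamma$, so they agree on a club $e$.

Suppose $c\in\cC$ and $c\subseteq e$, and let $u=f[c]$. Given $\xi\in c$, put $\varepsilon=\sup(c\cap\xi)<\xi$. Then $c\cap\xi=c\cap(\varepsilon+1)$, so
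\[
u\cap f(\xi)=b(\bar\imath\rest(\varepsilon+1),c)=g_\gamma[c\cap\xi].
\]
The last expression shows that this set is in $\cQ_\delta$. The middle one, with the choice of $F$, then shows that it is in $\cQ_{f(\varepsilon+1)}\subseteq\cQ_{f(\xi)}$. By $\boxplus$, we get $\sup(u)\in\good''_\theta(\bar\cP)$. Finally, $\zeta=\sup(c)$ is in $e$, and $\sup(u)=f(\zeta)=g_\gamma(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cG$ from Claim \ref{guess} with $s=S^\partial_\theta$. For $\bar\cP^*\in\mathbf P$, form a set $\cC(\bar\cP^*)$ by choosing, for each $\zeta\in S^\partial_\theta$ and each $a\in\cP^*_\zeta$ unbounded in $\zeta$, a $\theta$-ladder $c_a\subseteq a$ with supremum $\zeta$. These sets and $\cG$ each have size $<\sigma$. Let $\cC_\partial$ be their union, which has size $<\lambda$. Let $\bar\cP$ be given by Definition \ref{system}, let $S=\good''_\theta(\bar\cP)$, and fix $\delta\in S^\lambda_\sigma$.

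\smallskip\noindent
1), 2) Let $D$ be a club of $\delta$, and take a normal sequence $\langle\delta_i:i<\sigma\rangle$ in $D$ with limit $\delta$. Apply Claim \ref{key} to $\cG$, and take any $F$-fast sequence, with its limit $j$ and club $e$. Then $\gamma=\delta_j$ lies in $D$ and has cofinality $\partial$. If $D'$ is a club of $\gamma$, some $c\in\cG$ is included in the club $e\cap g_\gamma^{-1}[D']$, and then $g_\gamma(\sup(c))\in S\cap D'$. So $S$ reflects in $\gamma$, proving (2). The case $D'=D\cap\gamma$ gives $S\cap D\ne\emptyset$, proving (1).

\smallskip\noindent
3) Apply Claim \ref{key} to the given sequence and to $\cC(\bar\cP^*)$. Let $S_1$ be the set of $j\in S^\sigma_\partial$ which are not limits of $F$-fast sequences. For $j\in S^\sigma_\partial\setminus S_1$ take an $F$-fast $\bar\imath$ with limit $j$, and its club $e$. If $\zeta\in S^\partial_\theta$, $a\in\cP^*_\zeta$, $a\subseteq e$ and $\sup(a)=\zeta$, then $c_a\subseteq e$, so $\delta_{i_\zeta}\in S$. Thus $e$ witnesses $S_2\in I^{\cg}_\theta(\bar\cP^*)$.

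To see that $S_1\in\check I^{\ac}_\partial\langle\sigma,\sigma\rangle$, take $\chi=(2^\sigma)^+$ and $x=F$. Given a chain as in Definition \ref{defs}(5), let $i_\varepsilon=N_\varepsilon\cap\sigma$. This sequence is continuous, and $\bar\imath\rest(\varepsilon+1)\in N_{\varepsilon+1}$. Hence $i_\varepsilon$ and $F(\bar\imath\rest(\varepsilon+1))$ belong to $N_{\varepsilon+1}\cap\sigma=i_{\varepsilon+1}$. So $\bar\imath$ is $F$-fast, and its limit is not in $S_1$.
\end{proof}

\begin{remark}
1) One system serves in parts (1) and (2) for all triples $(\theta,\partial,\sigma)$ at once. For each $\partial$, put into $\cC_\partial$ a family from Claim \ref{guess} for each relevant $\theta$; this takes at most $\partial$ ladders.

\noindent 2) If $\partial^\theta<\lambda$, we may put all $\theta$-ladders in $\partial$ into $\cC_\partial$. Then one system serves in part (3) for all $\bar\cP^*$.

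\noindent 3) The proof of part (1) also works with $\delta=\sigma=\lambda$. For $\lambda>\theta^{++}$ it therefore reproves the existence of a stationary member of $\check I_\theta[\lambda]$.
\end{remark}

\subsection*{(1B) Non-reflection of its complement}

For Theorem \ref{bad} we need almost every $j\in S^\sigma_\partial$ to be the limit of a fast sequence. This is a standard use of approachability.

\begin{claim}\label{almost}
Let $\partial<\mu$ be regular, $\sigma=\mu^+$ and $F:{}^{<\partial}\sigma\to\sigma$. There is a club $E\subseteq\sigma$ such that every $j\in E\cap S^\sigma_\partial$ is the limit of an $F$-fast sequence.
\end{claim}

\begin{proof}
Write $v_\xi$ for the set of the first $\xi$ elements of a set of ordinals $v$. Define $h:[\sigma]^{<\partial}\to\sigma$ by recursion on the order type $\tau$ of $v$. If $\tau$ is zero or a limit, let $h(v)=\sup_{\xi<\tau}h(v_\xi)$. If $\tau=\varepsilon+1$, let $h(v)$ be the least ordinal above $\max(v)$, $h(v_\varepsilon)$ and $F(\langle h(v_\xi):\xi\le\varepsilon\rangle)$.

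With $E_0$ and $\cR_\alpha$ as in Fact \ref{succ}, let $E$ be the club of $j\in E_0$ such that $h[\cR_\alpha]\subseteq j$ for all $\alpha<j$. Let $j\in E\cap S^\sigma_\partial$, and let $u\subseteq j$ be as in that fact. The sequence $\langle h(u_\varepsilon):\varepsilon<\partial\rangle$ is $F$-fast and stays below $j$. Its limit is $j$, since $h(u_{\varepsilon+1})>\max(u_{\varepsilon+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad}]
For $\partial=\theta^{+n}$ with $n\ge2$, let $\cC_\partial$ be the set of all $\theta$-ladders in $\partial$; it has size at most $2^\partial<\lambda$. Let $\bar\cP$ be given by Definition \ref{system} and let $S=\good''_\theta(\bar\cP)$. We use three elementary facts:
\begin{itemize}
\item a subset of $S^\lambda_\kappa$ reflects only in ordinals of cofinality $>\kappa$;
\item $\refl(\refl(T))\subseteq\refl(T)$;
\item $\refl(T\cap E)\subseteq\refl(T)\cap E$ for a club $E\subseteq\lambda$.
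\end{itemize}

\noindent
2) Let $\partial=\theta^{+n}$. For stationary $s\subseteq S^\partial_\theta$ put
\[
T_s=\{\gamma\in S^\lambda_\partial: g_\gamma[s]\cap S=\emptyset\}.
\]
Then $B_n$ is the union of these at most $2^\partial$ sets. Fix $s$, and let $\delta<\lambda$ have cofinality $\sigma=\mu^+$, where $\mu>\partial$ is regular. Choose a normal sequence $\langle\delta_i:i<\sigma\rangle$ with limit $\delta$. Take $\cG$ for $s$ from Claim \ref{guess}, then $F$ for $\cG$ from Claim \ref{key}, and then $E$ for $F$ from Claim \ref{almost}.

Each $j\in E\cap S^\sigma_\partial$ is the limit of an $F$-fast sequence, whose club $e$ includes some $c\in\cG$. Then $\sup(c)\in s$ and $g_{\delta_j}(\sup(c))\in S$, so $\delta_j\notin T_s$. Hence the club $\{\delta_j:j\in\acc(E)\cap\sigma\}$ of $\delta$ misses $T_s$.

\smallskip\noindent
3) As $2^{\theta^{+n}}<\lambda$, some $T_s\subseteq B_n$ is stationary. By part (2), its reflection points of cofinality $<\theta^{+\omega}$ form the set $T'=\refl(T_s)\cap S^\lambda_{\theta^{+n+1}}$. If a club $E$ misses $T'$, take $T=T_s\cap E$. Otherwise take $T=T_s$. In this case $T'$ is stationary, and any reflection point of $T'$ is a reflection point of $T_s$ of cofinality $>\theta^{+n+1}$, hence of cofinality $>\theta^{+\omega}$.

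\smallskip\noindent
1) By assumption $B_0$ is stationary. If $B_n$ is stationary for some $n\ge2$, apply part (3). Otherwise let $k\le1$ be largest with $B_k$ stationary, and let $E$ be a club missing $B_n$ for all $n>k$. A reflection point of $B_k\cap E$ of cofinality $<\theta^{+\omega}$ would lie in $B_n\cap E$ for some $n>k$. So $B_k\cap E$ is as required.
\end{proof}

\end{document}
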